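\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{The characterization of the spectral measure for the half-line Schr\"odinger operator with finitely or infinitely many thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the spectral measures of the half-line matrix Schr\"odinger operator with arbitrary channel thresholds, a square-integrable potential, and the general selfadjoint boundary condition. A measure occurs if and only if an explicit sum of nonnegative terms is finite, and an exact trace formula relates that sum to the $L^2$ norm of the potential. One of the terms is the weighted area of the holomorphic curves traced by the closed channels. As a consequence, we obtain a necessary and sufficient condition for adding infinitely many bound states, embedded ones included, without leaving $L^2$. We also show that the higher channels can be eliminated in favor of a local potential of no larger norm. This leads to the characterization, in the Dirichlet case, for infinitely many channels with thresholds tending to infinity and Hilbert--Schmidt valued potentials.
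\end{abstract}

\section{Introduction}\label{section1}

In this paper we determine which matrix measures are spectral measures of the half-line operator $-d^2/dx^2+\Lambda+V(x)$ with a square-integrable selfadjoint potential $V$. Here $\Lambda$ is a constant selfadjoint matrix, whose eigenvalues $\lambda_1<\dots<\lambda_r$ are the thresholds, and the boundary condition is any selfadjoint one. Such operators describe inelastic collisions, in which a channel opens when the energy passes its threshold. The class $L^2$ contains potentials with Coulomb tails, and it allows infinitely many bound states as well as embedded singular spectrum.

The recovery of a potential from its spectral measure goes back to Gel'fand and Levitan \cite{GL}, and to \cite{NJ,RB} for systems. When $\Lambda=0$ and $V$ has a finite first moment, the scattering data are characterized in \cite{AM} for the Dirichlet condition and in \cite{AW21} for the general boundary condition. In that setting Aktosun and Weder \cite{AW24} construct the transformations that remove or add finitely many bound states. This raises the question of which changes of the spectral measure are compatible with a given decay of the potential. For distinct thresholds there are versions of the Gel'fand--Levitan, Marchenko, and Darboux methods, for which we refer the reader to Section~IX.4 of \cite{CS} and to \cite{SSB}.

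For scalar $L^2$ potentials, Deift and Killip \cite{DK} proved that the absolutely continuous spectrum is preserved. Killip and Simon characterized the spectral measures, first for Jacobi matrices \cite{KS03} and then for the scalar Dirichlet Schr\"odinger operator \cite{KS09}. The Jacobi result was extended to matrix entries in \cite{DKS} and to operator entries in \cite{M}. In those two extensions all channels of the free block operator have the same spectrum. For distinct thresholds, Denisov \cite{D} proved the preservation of the absolutely continuous spectrum between the first two thresholds of a strip. Trace identities for smooth, rapidly decaying matrix potentials with $\Lambda=0$ are given in \cite{LW,W}. We know of no published characterization of square-integrable potentials with distinct thresholds.

With distinct thresholds, conditions on the size of the measure do not suffice. Between $\lambda_{j-1}$ and $\lambda_j$ the spectral density has a nontrivial kernel. That kernel must continue to a holomorphic curve in a Grassmannian, defined on all of $\C\setminus[\lambda_j,\infty)$, even though the density itself may be nowhere continuous. In the Dirichlet case our trace formula reads
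\begin{equation}\label{1.1}
\int_0^\infty\tr V^2\,dx=\frac2\pi\int(D^++D^-)\,dE+4\tr\rho_{\rm s}(\R)+\sum_{j=1}^r\int h_j\,d\beta_j+\sum_{j=2}^r\int h_j\,d\sigma_j .
\end{equation}
Here $D^\pm$ are relative entropy densities, $\rho_{\rm s}$ is the singular part of the spectral measure, $\beta_j$ counts bound states, $\sigma_j$ is the area measure of the $j$th curve, and the weights $h_j$ are explicit. Every term is nonnegative.

We have three main results. Theorem~\ref{theorem6.2} states that a measure comes from an $L^2$ potential exactly when the right-hand side of \eqref{1.1} is finite, and it gives the corresponding statement for every selfadjoint boundary condition. Theorem~\ref{theorem7.1} describes all families of bound states that can be added. Theorem~\ref{theorem8.2} gives the characterization for infinitely many channels. In that last theorem the potential takes Hilbert--Schmidt values, so multiplication operators in a waveguide are not covered, and we do not claim uniqueness of the potential.

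The plan of combining a step-by-step sum rule with lower semicontinuity is due to Killip and Simon \cite{KS03,KS09}. The ordering of solutions by their exponential rates is familiar from Beals and Coifman \cite{BC}, and the weighted area is a variant of the Ahlfors--Shimizu characteristic. A supremum of entropies over finite-dimensional compressions is used in \cite{M}, in the absence of thresholds.

The paper is organized as follows. Section~\ref{section2} contains the preliminaries on the Weyl matrix. In Section~\ref{section3} we define the flag and the entropy of a measure. In Section~\ref{section4} we find how the entropy changes when the origin is moved or the boundary condition is changed. In Section~\ref{section5} we bound the entropy by the norm of the potential, and in Section~\ref{section6} we prove the characterization. Section~\ref{section7} deals with bound states, and Section~\ref{section8} deals with infinitely many channels.

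\section{The half-line matrix Schr\"odinger equation with thresholds}\label{section2}

In this section we fix the notation and establish two properties of the Weyl matrix. Consider the $n\times n$ system
\begin{equation}\label{2.1}
-\psi''+[\Lambda+V(x)]\,\psi=z\,\psi,\qquad x>0.
\end{equation}
A dagger denotes the adjoint, $|\cdot|$ is the Hilbert--Schmidt norm, and $\|V\|^2:=\int_0^\infty|V|^2dx$. Let $\Pi_j$ be the eigenprojection of $\Lambda$ at $\lambda_j$, let $n_j$ be its rank, and let $\mathcal E_j$ be the range of $\Pi_j+\dots+\Pi_r$. For real $\lambda$ we put
\[
\Omega_\lambda:=\C\setminus[\lambda,\infty),\qquad k_\lambda(z):=\sqrt{z-\lambda}\ \text{ with }\im k_\lambda\ge0,\qquad \kappa_\lambda:=\sqrt{\kappa^2+\lambda},
\]
where $\kappa$ is a large positive parameter. When $\lambda=\lambda_j$ we write $\Omega_j$, $k_j$, $\kappa_j$. For real $E$ we put
\[
a_j(E):=(E-\lambda_j)_+^{1/2},\qquad a_{r+1}:=0,\qquad \omega_j:=a_j-a_{j+1}\ge0 .
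\]

Every selfadjoint boundary condition can be written uniquely \cite{BK} as
\begin{equation}\label{2.2}
-B^\dagger\psi(0)+A^\dagger\psi'(0)=0,\qquad A=P,\quad B=I-P+L,
\end{equation}
where $P$ is an orthogonal projection and $L=PLP$ is selfadjoint. The Dirichlet case is $P=0$.

By a Herglotz function we mean a matrix function $M$, holomorphic off some half line $[c,\infty)$, with $M(\bar z)=M(z)^\dagger$ and with $\im M\ge0$ in the upper half plane $\C^+$. Its measure $d\rho$ is the vague limit of $\pi^{-1}\im M(E+i\epsilon)\,dE$. If $M(-\kappa^2)=o(\kappa^2)$, then
\begin{equation}\label{2.3}
M(z)-M(z')=\int\Big(\frac1{E-z}-\frac1{E-z'}\Big)\,d\rho(E).
\end{equation}

All potentials are selfadjoint. We call $V$ semibounded if it is square integrable on bounded intervals and $-d^2/dx^2+V$ is bounded below on $C_0^\infty(0,\infty)$. This holds when $V\in L^2$. For semibounded $V$, equation \eqref{2.1} is in the limit-point case at infinity \cite{CG}. Hence, for $z$ off a half line, there is a unique square-integrable matrix solution with $\psi(z,0)=I$. It is invertible for every $x$, and $m(z,x):=\psi'(z,x)\psi(z,x)^{-1}$ is a Herglotz function off the same half line. With $m:=m(z,0)$, the Weyl matrix for \eqref{2.2} is
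\begin{equation}\label{2.4}
M=[P+(I-P)m]\,[I-P+L-Pm]^{-1}.
\end{equation}
Its measure $\rho$ is the spectral measure. It is the measure in Parseval's equality for the regular solution with $\varphi(0)=A$ and $\varphi'(0)=B$, as in \cite{AW24}.

\begin{proposition}\label{proposition2.1}
Let $V$ be semibounded. Put $K:=(\Lambda+\kappa^2)^{1/2}$ and $\eta(x):=m(-\kappa^2,x)+K$. We have the following:
\begin{enumerate}
\item[\rm(a)] For each $t>0$, as $\kappa\to\infty$ we have $\sup_{[0,t]}|\eta|=o(\kappa^{-1/2})$ and $2\kappa\eta\to-V$ in $L^2(0,t)$. If $V\in L^2$, this also holds with $t=\infty$.
\item[\rm(b)] If semibounded potentials $V_\alpha$ converge to $V$ weakly in each $L^2(0,t)$, then $m_\alpha(z)\to m(z)$ for nonreal $z$, and the Dirichlet spectral measures converge vaguely.
\end{enumerate}
\end{proposition}

\begin{proof}
First let $V\in L^2$. The Riccati equation $m'+m^2=K^2+V$ holds if
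\[
\eta=\mathcal T(\eta^2-V),\qquad (\mathcal Tf)(x):=\int_0^\infty e^{-Ky}f(x+y)\,e^{-Ky}\,dy .
\]
The norm of $\mathcal T$ is $O(\kappa^{-1})$ on $L^2$ and $O(\kappa^{-1/2})$ from $L^2$ to $L^\infty$. Thus, for large $\kappa$, there is a fixed point in the unit ball of $L^2\cap L^\infty$, and it satisfies $\|\eta^2\|=O(\kappa^{-3/2})$. The solutions of $\psi'=(\eta-K)\psi$ decay exponentially, so the fixed point is the required $\eta$. By density of $C_0^\infty$, we have $2\kappa\mathcal TV\to V$ in $L^2$ and $\kappa^{1/2}\mathcal TV\to0$ in $L^\infty$. This gives (a) with $t=\infty$.

In general, let $\hat m$ and $\hat\psi$ belong to the potential truncated at $t+1$. At $z=-\kappa^2$ the Wronskian $\psi^\dagger(m-\hat m)\hat\psi$ is constant on $[0,t+1]$. Since $m(-\kappa^2,x)$ decreases in $\kappa$, it is bounded above on that interval, and so $\psi(t+1)\psi(x)^{-1}=O(1)$. For $x\le t$ we have $\hat\psi(t+1)\hat\psi(x)^{-1}=O(e^{-\kappa/2})$. Also $m-\hat m=O(\kappa^2)$ at $t+1$, by the Herglotz property. Hence $m-\hat m=O(\kappa^2e^{-\kappa/2})$ on $[0,t]$, which proves (a).

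For (b), we note that solutions with fixed Cauchy data converge locally uniformly. The inequality $\int_0^t\psi_\alpha^\dagger\psi_\alpha\,dx\le\im m_\alpha/\im z$ then shows that $m_\alpha(z)$ is bounded and that each of its limit points gives a square-integrable solution for $V$. Thus the only limit point is $m(z)$.
\end{proof}

\section{The flag and the entropy of a measure}\label{section3}

In this section we define the quantity whose finiteness characterizes the spectral measures. We fix $\Lambda$ and $P$, and we put
\[
\Gamma(z):=I-P-ik_r(z)P .
\]
This matrix is holomorphic and invertible in each $\Omega_j$, and it equals $I$ in the Dirichlet case. Let $\rho$ be a nonnegative $n\times n$ matrix measure, finite on bounded sets, whose support is bounded below. We write $d\rho=\rho'dE+d\rho_{\rm s}$ with $\rho_{\rm s}$ singular.

A \emph{flag} for $\rho$ is a family of subspaces $\C^n=N_1\supset N_2(z)\supset\dots\supset N_r(z)\supset N_{r+1}=\{0\}$, where $N_j$ has the dimension of $\mathcal E_j$ and is holomorphic in $\Omega_j$. This means that $N_j$ is locally spanned by the columns of a holomorphic matrix $\nu_j(z)$ of full rank, called a frame. We require two properties:
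\begin{enumerate}
\item[(F1)] On $(-\infty,\lambda_j)$, the measure $d\rho(E)\,\Gamma(E)\,\nu_j(E)$ is locally a finite sum of point masses.
\item[(F2)] $N_j(-\kappa^2)\to\mathcal E_j$ as $\kappa\to\infty$.
\end{enumerate}
On $\Omega_j$ we define the nonnegative measures
\begin{equation}\label{3.1}
\sigma_j:=\frac1{4\pi}\Delta\log\det(\nu_j^\dagger\nu_j),\qquad
\beta_j:=\sum_{E<\lambda_j}\operatorname{rank}\big[\rho(\{E\})\Gamma(E)\nu_j(E)\big]\,\delta_E,\qquad \mu_j:=\sigma_j+\beta_j .
\end{equation}
They do not depend on the frame. The measure $\sigma_j$ is the Fubini--Study area of the curve $N_j$, and $\sigma_1=0$. If $\mathsf R(z)$ is holomorphic with independent rows and kernel $N_j$, then its maximal minors agree with those of $\nu_j$ up to signs and a common nonvanishing factor. Hence also
\begin{equation}\label{3.2}
\Delta\log\det(\mathsf R\mathsf R^\dagger)=4\pi\sigma_j .
\end{equation}

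The next proposition restates (F1) in a form that is preserved by transfer matrices.

\begin{proposition}\label{proposition3.1}
Let $\rho$ be the measure of a Herglotz function $M$, and let $N_j$ be holomorphic off the real axis. Then $N_j$ extends holomorphically to $\Omega_j$ and satisfies {\rm(F1)} if and only if
\[
\mathcal F_j(z):=\{(\Gamma v,M\Gamma v):v\in N_j(z)\}\subset\C^{2n}
\]
extends holomorphically to $\Omega_j$. In that case $4\pi\mu_j=\Delta\log\det(F^\dagger F)$ for every local frame $(\Gamma F,\hat F)$ of $\mathcal F_j$.
\end{proposition}

\begin{proof}
Suppose $N_j$ has a frame $\nu$ near a point $E_0<\lambda_j$. Up to a holomorphic term, $M\Gamma\nu$ is the Cauchy transform of $d\rho\,\Gamma\nu$ restricted to a neighborhood of $E_0$. Hence (F1) says that $M\Gamma\nu$ is meromorphic. Its pole at $E_0$ is then simple, with a residue of rank $d=\beta_j(\{E_0\})$. After a constant change of frame, only the first $d$ columns have a pole. Multiplying those columns of $(\Gamma\nu,M\Gamma\nu)$ by $z-E_0$ gives a holomorphic matrix of full rank at $E_0$. This extends $\mathcal F_j$ and proves the formula for $\mu_j$.

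Conversely, suppose $\mathcal F_j$ has a frame $(\Gamma F,\hat F)$ near $E_0$. Dividing the maximal minors of $F$ by a common power of $z-E_0$ extends $N_j$. Then $F=\nu U$ with $U$ holomorphic and $\det U\not\equiv0$, so $M\Gamma\nu=\hat FU^{-1}$ is meromorphic.
\end{proof}

We introduce the positive weights
\begin{equation}\label{3.3}
h_1(E):=\frac{16}3(\lambda_1-E)^{3/2},\qquad h_j(z):=8\int_{\lambda_{j-1}}^{\lambda_j}\im k_\lambda(z)\,d\lambda,\quad 2\le j\le r,
\end{equation}
for $E<\lambda_1$ and $z\in\Omega_j$. The second formula also gives $h_1(E)$ if we choose any $\lambda_0<E$.

Suppose $\int h_j\,d\sigma_j<\infty$. Then $N_j$ has nontangential limits $N_j^\pm(E)$ from the two half planes for almost every $E$. Indeed, for some $\lambda<\lambda_j$ the measure $\sigma_j$ has a finite Green potential in $\Omega_\lambda$. If $\xi$ is a nonvanishing holomorphic vector of Pl\"ucker coordinates of $N_j$, then $\log|\xi|$ has a harmonic majorant there. After multiplication by a zero-free function, $\xi$ is therefore bounded, and so it has nonzero limits almost everywhere.

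Given a matrix $W\ge0$ and nested subspaces $N_j$, we define the pivot $Z_j$ on $N_j\ominus N_{j+1}$ by
\[
v^\dagger Z_jv:=\inf_{w\in N_{j+1}}(v+w)^\dagger W(v+w).
\]
Each $Z_j$ is at most the corresponding diagonal block of $W$. The product $q_j:=\det Z_1\cdots\det Z_j$ is the determinant of the form induced by $W$ on $\C^n/N_{j+1}$, and $q_r=\det W$. With $\Psi(x):=x-1-\log x\ge0$, we put
\begin{equation}\label{3.4}
D:=\Big[\tr W-\sum_{\lambda_j<E}\tr Z_j\Big]+\sum_{\lambda_j<E}a_j\tr\Psi(Z_j/a_j)\ \in[0,\infty].
\end{equation}
Summation by parts gives the equivalent form
\begin{equation}\label{3.5}
D=\tr W-c(E)-\sum_{\lambda_j<E}\omega_j\log q_j,\qquad c(E):=\sum_{\lambda_j<E}n_ja_j(1-\log a_j).
\end{equation}
We write $D^\pm(E)$ and $q_j^\pm(E)$ for the values obtained from $N_j^\pm(E)$ and
\[
W^\pm(E):=\pi\,\Gamma(E\pm i0)^\dagger\rho'(E)\,\Gamma(E\pm i0).
\]
The \emph{entropy} of $\rho$ is
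\begin{equation}\label{3.6}
\cS(\rho):=4\tau(\R)+\sum_{j=1}^r\int h_j\,d\mu_j,\qquad
d\tau:=\frac{D^++D^-}{2\pi}\,dE+\tr\big[(I-P+|E-\lambda_r|P)\,d\rho_{\rm s}\big].
\end{equation}

At most one flag makes \eqref{3.6} finite. Indeed, for almost every $E\in(\lambda_{j-1},\lambda_j)$, property (F1) and the inequality $q^\pm_{j-1}>0$ force
\begin{equation}\label{3.7}
N_j(E)=\operatorname{Ker}W^\pm(E),
\end{equation}
and this determines $N_j$ by analytic continuation. If no flag makes \eqref{3.6} finite, we put $\cS(\rho):=\infty$. For $V=0$ with the Dirichlet condition we have $W^\pm=\sum a_j\Pi_j$, $N_j=\mathcal E_j$, and $\cS=0$.

The next proposition describes a measure of finite entropy at high energies.

\begin{proposition}\label{proposition3.2}
Assume that $\lambda_r=0$ and $\cS(\rho)<\infty$. Put $\Gamma_0:=I-P+\sqrt E\,P$ and $d\rho_0:=\pi^{-1}E_+^{1/2}I\,dE$. Then $\rho'>0$ almost everywhere on $(0,\infty)$, and on $(1,\infty)$ we have
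\[
\Gamma_0\,d\rho\,\Gamma_0=d\rho_0+d\vartheta+f(E)\,dE,
\]
where $\vartheta$ has finite total variation and $\int_1^\infty|f(k^2)|^2dk<\infty$.
\end{proposition}

\begin{proof}
The positivity follows from $D^+<\infty$. For $E>1$ we have $a_j/a_r=1+O(1/E)$. We also have $\Psi(cx)\le C[\Psi(x)+(c-1)^2]$ for $c$ in a compact subset of $(0,\infty)$. Hence
\[
a_r\tr\Psi(W^+/a_r)=\Big[\tr W^+-\sum_j\tr Z_j\Big]+\sum_ja_r\tr\Psi(Z_j/a_r)\le CD^++CE^{-3/2},
\]
which is integrable. The matrix $W:=\pi\Gamma_0\rho'\Gamma_0$ is unitarily equivalent to $W^+$. Split $W-a_rI$ according to whether the eigenvalues of $W/a_r$ exceed $2$. Since $\Psi(x)$ is comparable to $x$ for $x>2$, that part is integrable, and we include it in $\vartheta$ together with the singular part. Since $(x-1)^2\le C\Psi(x)$ for $x\le2$, the other part gives $f$.
\end{proof}

\section{The transformations of the entropy}\label{section4}

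In this section we compare the entropies of two measures whose Herglotz functions are related by a transfer matrix. We then apply the comparison to a shift of the origin and to a change of the boundary condition.

We use the Riesz decomposition, Fatou's theorem, and Littlewood's theorem that a Green potential in a half plane has vertical limit zero almost everywhere \cite{AG}. The map $k_\lambda$ identifies $\Omega_\lambda$ with $\C^+$. The Green function of $\Omega_\lambda$ with pole at $-\kappa^2$ is
\[
g_\lambda(z,\kappa)=\frac12\log\Big(1+\frac{4\kappa_\lambda\im k_\lambda}{|k_\lambda-i\kappa_\lambda|^2}\Big),
\]
and we extend it by zero to the slit. Let $\langle\cdot\rangle_R$ denote the average over $\kappa\in[R,2R]$. For bounded $\lambda$ and large $R$ we have
\begin{equation}\label{4.1}
g_\lambda\ge c_\kappa\frac{\im k_\lambda}{1+|z|},\qquad \lim_{\kappa\to\infty}\kappa g_\lambda=2\im k_\lambda,\qquad \langle g_\lambda\rangle_R\le\frac{CR\,\im k_\lambda}{R^2+|z|},
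\end{equation}
with $c_\kappa>0$. The last bound follows from $\log(1+x)\le x$ unless $k_\lambda$ lies within $R/4$ of the segment $i[R/2,3R]$. In that case $\im k_\lambda$ is comparable to $R$, and the logarithmic singularity has a bounded average.

Consider two pairs $(M,P)$ and $(\tilde M,\tilde P)$. Each consists of a Herglotz function and a projection with $M(-\kappa^2)=o(\kappa^2)$ and $PM(-\kappa^2)P\to0$. A tilde marks the quantities of the second pair. We call the pairs \emph{linked} if there are an entire $2n\times2n$ matrix $T(z)$, invertible matrices $X(z)$, and a number $t\ge0$ such that
\[
T(\bar z)^\dagger\begin{bmatrix}0&-I\\I&0\end{bmatrix}T(z)=\begin{bmatrix}0&-I\\I&0\end{bmatrix},\qquad |T(z)|\le C(1+|z|)\,e^{t|\im\sqrt z|},\qquad
T\begin{bmatrix}I\\M\end{bmatrix}=\begin{bmatrix}I\\\tilde M\end{bmatrix}X,
\]
and such that $Y:=\tilde\Gamma^{-1}X\Gamma$ satisfies $e^{\kappa t}Y(-\kappa^2)\to I$.

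The relation $\tilde N_j=YN_j$ means that $\tilde{\mathcal F}_j=T\mathcal F_j$. By Proposition~\ref{proposition3.1}, it is a bijection between the flags for $\rho$ and those for $\tilde\rho$. For corresponding flags we put $v_{r+1}:=0$ and
\[
v_j(z):=\log\big|\det(Y\colon N_j\to\tilde N_j)\big|+t\sum_{l\ge j}n_l\im k_l(z),
\]
where the determinant is computed in orthonormal bases. The same proposition gives
\begin{equation}\label{4.2}
\Delta v_j=2\pi(\tilde\mu_j-\mu_j)\quad\text{in }\Omega_j .
\end{equation}
With $p(z):=I-P+(z-\lambda_r)P$, we define
\[
\Xi(\kappa):=\Big(\tr[\tilde p\tilde M-pM]-2\sum_{j=1}^r\kappa_j(v_j-v_{j+1})\Big)\Big|_{z=-\kappa^2},\qquad
\cS^*(\rho):=\cS(\rho)-8\int(\lambda_r-E)_+\tr(P\,d\rho).
\]

\begin{theorem}\label{theorem4.1}
Suppose two pairs are linked and that, for every choice of corresponding flags, $\Xi(\kappa)=c_0-c_1/(4\kappa^2)+o(\kappa^{-2})$. Then $\cS^*(\rho)=\cS^*(\tilde\rho)+c_1$. In particular, if one entropy is finite, then so is the other.
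\end{theorem}

\begin{proof}
Assume that one entropy is finite, and use its flag together with the corresponding flag of the other measure. Choose $\lambda_0<\lambda_1$ strictly below both supports, and define $a_0$, $\kappa_0$, $\omega_0$ accordingly.

Both $X=T_{11}+T_{12}M$ and $X^{-1}=(T^{-1})_{11}+(T^{-1})_{12}\tilde M$ have nontangential limits almost everywhere. Hence so do both flags and the functions $v_j$. We denote the limits of $v_j$ by $v_j^\pm$. The first condition on $T$ gives $W^\pm=Y^\dagger\tilde W^\pm Y$ at $E\pm i0$. Therefore $\log q_j^\pm=\log\tilde q_j^\pm+2(v_1^\pm-v_{j+1}^\pm)$ for $E>\lambda_j$. Put $d\tau^*:=d\tau-2(\lambda_r-E)_+\tr(P\,d\rho)$ and $w_j:=v_j^++v_j^-$. From \eqref{3.5} we get
\begin{equation}\label{4.3}
d\tau^*-d\tilde\tau^*=\tr(p\,d\rho-\tilde p\,d\tilde\rho)-\frac1\pi\Big(a_0w_1-\sum_{j=1}^r\omega_{j-1}w_j\Big)dE .
\end{equation}

We first prove the Poisson--Jensen formula
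\begin{equation}\label{4.4}
v_j(-\kappa^2)=\frac{\kappa_\lambda}{2\pi}\int_\lambda^\infty\frac{w_j\,dE}{(E+\kappa^2)\sqrt{E-\lambda}}+\int g_\lambda\,d\mu_j-\int g_\lambda\,d\tilde\mu_j,
\end{equation}
with all terms finite, for almost every $\lambda\in(\lambda_{j-1},\lambda_j)$ and also for $j=1$, $\lambda=\lambda_0$. We may assume that $\lambda$ is not an atom of $\mu_j+\tilde\mu_j$ and that one of these two measures has a finite Green potential in $\Omega_\lambda$. The formulas for $X^{\pm1}$ give
\begin{equation}\label{4.5}
|v_j|\le C\log\big(2+|z|+|M|+|\tilde M|+|z-\lambda_r|^{-1}\big)+C\im k_\lambda .
\end{equation}
Let $\phi(E)$ be the supremum of the logarithm in \eqref{4.5} over the nonreal $z$ with $|\re z-E|\le|\im z|\le1$. By the weak-type bound for the nontangential maximal Cauchy transform, the set of $E\in[-R,R]$ with $\phi(E)>s$ has measure at most $CR^3e^{-s}$ for $R\ge1$. Thus $\phi\in L^3_{\rm loc}$ and $\int\phi\,(1+|E|)^{-3/2}dE<\infty$. In particular, $\phi$ has a finite Poisson integral $u_0$ in $\Omega_\lambda$, and $\log(2+|z|)\le Cu_0$.

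Outside small disks around the finitely many atoms in $\Omega_\lambda$, we have
\begin{equation}\label{4.6}
|v_j|\le C(u_0+\im k_\lambda).
\end{equation}
For $|\im z|\ge1$ or $\re z\le\lambda_0$, this follows from \eqref{4.5}, since $M$ and $\tilde M$ are polynomially bounded there. The rectangle $\lambda_0\le\re z\le\lambda$, $|\im z|\le1$ is a compact subset of $\Omega_j$, so $v_j$ is bounded on it away from the atoms. At any remaining point $z$, the logarithm in \eqref{4.5} is at most $\phi$ on the interval $[\re z,\re z+|\im z|]$, whose harmonic measure at $z$ is at least $1/4$. This proves \eqref{4.6}.

Let $U$ and $\tilde U$ be the Green potentials of $\mu_j$ and $\tilde\mu_j$ in $\Omega_\lambda$. Suppose $U$ is finite, the other case being symmetric. By \eqref{4.2} and \eqref{4.6}, the function $v_j-U$ is subharmonic with Riesz measure $\tilde\mu_j$, and it has the harmonic majorant $C(u_0+\im k_\lambda)$. Hence $\tilde U$ is finite, and $u:=v_j-U+\tilde U$ is the least harmonic majorant. The same argument applies to $-v_j-\tilde U$, so $|u|\le C(u_0+\im k_\lambda)$. Consequently $u$ is the Poisson integral of its boundary values plus a multiple of $\im k_\lambda$. The boundary values are $v_j^\pm$ by Littlewood's theorem. The multiple is zero, because $v_j(-\kappa^2)\to0$ and, by \eqref{4.1}, $\langle(U+\tilde U)(-\kappa^2)\rangle_R=o(R)$. This proves \eqref{4.4}.

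Next we combine the formulas \eqref{4.4}. Put $H_j(z,\kappa):=\int_{\lambda_{j-1}}^{\lambda_j}g_\lambda\,d\lambda/\kappa_\lambda$. Integrating \eqref{4.4} against $d\lambda/\kappa_\lambda$ gives
\begin{equation}\label{4.7}
2(\kappa_j-\kappa_{j-1})\,v_j(-\kappa^2)=\frac1\pi\int\frac{\omega_{j-1}w_j}{E+\kappa^2}\,dE+\int H_j\,d\mu_j-\int H_j\,d\tilde\mu_j .
\end{equation}
The first integral converges absolutely because $|w_j|\le C\phi$. One of the last two is finite by assumption, and hence so is the other.

For a function of $\kappa$, write $[f]:=f(\kappa)-f(\kappa')$ with $\kappa'>\kappa$. Since $\kappa_0^2=E+\kappa^2-a_0^2$ for $E>\lambda_0$, the case $\lambda=\lambda_0$ of \eqref{4.4} gives the first of the equalities
\begin{equation}\label{4.8}
[2\kappa_0v_1]=-\frac1\pi\int\Big[\frac1{E+\kappa^2}\Big]a_0w_1\,dE,\qquad [\tr pM]=\int\Big[\frac1{E+\kappa^2}\Big]\tr(p\,d\rho).
\end{equation}
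The second follows from \eqref{2.3} and from $PMP=\int(E-z)^{-1}P\,d\rho\,P$. Define
\[
\Theta(\kappa):=\int\frac{d\tau^*}{E+\kappa^2}+\sum_{j=1}^r\int H_j\,d\mu_j .
\]
We have $\sum\kappa_j(v_j-v_{j+1})=\kappa_0v_1+\sum(\kappa_j-\kappa_{j-1})v_j$. Therefore \eqref{4.3}, \eqref{4.7}, and \eqref{4.8} yield $[\Theta]-[\tilde\Theta]=-[\Xi]$, where the brackets are taken under the integral signs.

Finally we take two limits. We average over $\kappa'\in[R,2R]$ and let $R\to\infty$. Monotone convergence applies to $\tau$ and $\tilde\tau$, while $\tau^*-\tau$ and $\tilde\tau^*-\tilde\tau$ are finite. By \eqref{4.1}, $\langle H_j\rangle_R$ tends to zero and is dominated by $CH_j(z,\kappa)$. We obtain
\[
\Theta(\kappa)-\tilde\Theta(\kappa)=c_0-\Xi(\kappa),
\]
with both terms on the left finite. We now multiply by $4\kappa^2$, average over $\kappa\in[R,2R]$, and let $R\to\infty$. By \eqref{4.1}, $\langle4\kappa^2H_j\rangle_R$ tends to $h_j$ and is dominated by $Ch_j$. By dominated convergence or Fatou's lemma, $\langle4\kappa^2\Theta\rangle_R$ tends to the value of $\cS^*$ for the given flag, whether finite or not. The same holds for $\tilde\Theta$, and the theorem follows.
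\end{proof}

In the next theorem we evaluate $c_1$ for the two transformations that we need.

\begin{theorem}\label{theorem4.2}
We have the following:
\begin{enumerate}
\item[\rm(a)] Let $V$ be semibounded, and let $\rho^t$ be the Dirichlet spectral measure of $V(t+\cdot)$. Then $\cS(\rho^0)=\cS(\rho^t)+\int_0^t|V|^2dx$.
\item[\rm(b)] Let $m$ and $M$ be Herglotz functions related by \eqref{2.4}, with measures $\rho_{\rm D}$ and $\rho$. Assume that $m(-\kappa^2)=-\kappa+o(\kappa^{-1/2})$. Then, with $\cS(\rho_{\rm D})$ computed for the projection $0$,
\[
\cS^*(\rho)=\cS(\rho_{\rm D})+b(L),\qquad b(L):=\tfrac43\tr L^3+4\tr[(\lambda_r-\Lambda)L].
\]
\end{enumerate}
\end{theorem}

\begin{proof}
For (a), let $T$ be the transfer matrix of \eqref{2.1} from $0$ to $t$, so that $Y=\psi(z,t)$. Proposition~\ref{proposition2.1} gives $e^{\kappa x}\psi(-\kappa^2,x)\to I$ uniformly on $[0,t]$. Hence the two pairs are linked. Take $z=-\kappa^2$, and let $\hat K(x)$ be the selfadjoint matrix that acts as $\kappa_j$ on $\psi(x)N_j\ominus\psi(x)N_{j+1}$. Since $\psi'=m\psi$, the $x$-derivative of $\log|\det(\psi|N_j)|$ is the trace of the compression of $m$ to $\psi N_j$. Thus
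\[
\sum_j\kappa_j(v_j-v_{j+1})=\int_0^t\tr(\hat Km+\hat K^2)\,dx .
\]
The Riccati equation gives $\tr m'=\tr(V+\hat K^2-m^2)$, because $\tr\hat K^2=\tr K^2$. Therefore
\[
\Xi(\kappa)=\int_0^t\tr V\,dx-\int_0^t|m+\hat K|^2dx .
\]
By (F2), the eigenprojections of $\hat K$ tend to the $\Pi_j$ uniformly on $[0,t]$. Since $\kappa_j-\kappa=O(1/\kappa)$, we get $\hat K-K=o(1/\kappa)$. Proposition~\ref{proposition2.1} now gives $c_1=\int_0^t|V|^2dx$.

For (b), we link $(m,0)$ to $(M,P)$ by $T=\left[\begin{smallmatrix}I-P+L&-P\\P&I-P\end{smallmatrix}\right]$ with $t=0$. We use the block indices $1$ and $2$ for the kernel and the range of $P$. At $z=-\kappa^2$, put $\zeta:=m+\kappa_r=o(\kappa^{-1/2})$ and $Q:=(L-\zeta_{22})/\kappa_r$. From \eqref{2.4} we find
\[
Y=\begin{bmatrix}I&0\\-\zeta_{21}/\kappa_r&I+Q\end{bmatrix},\qquad M_{22}=\frac{(I+Q)^{-1}}{\kappa_r},\qquad M_{11}=m_{11}+\zeta_{12}M_{22}\zeta_{21}.
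\]
In particular $M_{11}=m_{11}+o(\kappa^{-2})$ and $Y=I+L/\kappa+o(1/\kappa)$. By (F2), $v_j-v_{j+1}=\tr(\Pi_jL)/\kappa+o(1/\kappa)$. We also have $m_{22}=L-\kappa_r(I+Q)$, $v_1=\tr\log(I+Q)$, and $2(\kappa_r-\kappa_j)=(\lambda_r-\lambda_j)/\kappa+O(\kappa^{-3})$. Hence
\[
\Xi=-\tr L+\kappa_r\tr\big[I+Q-(I+Q)^{-1}-2\log(I+Q)\big]+\frac{\tr[(\lambda_r-\Lambda)L]}{\kappa^2}+o(\kappa^{-2}).
\]
The matrix in the first brackets is $Q^3/3+O(|Q|^4)$. Thus $c_1=-b(L)$.
\end{proof}

\section{The entropy for a square-integrable potential}\label{section5}

In this section we take $P=0$ and $V\in L^2$, and we prove that $\cS(\rho)\le\|V\|^2$. A subscript $\alpha$ refers to the truncation $V_\alpha:=V\chi_{[0,\alpha]}$. We first construct the flag from the solutions that decay fastest.

\begin{proposition}\label{proposition5.1}
The measure $\rho$ has a flag $N_j$ such that suitable local frames of $\mathcal F_{j,\alpha}$ converge locally uniformly in $\Omega_j$ to frames of $\mathcal F_j$. Here the flag of $\rho_\alpha$ is the constant flag $\mathcal E_j$ transported from $x=\alpha$ to $x=0$.
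\end{proposition}

\begin{proof}
We use the roughness of exponential dichotomies \cite{C} in the following form. Let a constant matrix $\mathsf A$ have $d$ eigenvalues with real part less than $\gamma$ and none with real part equal to $\gamma$. Suppose that $\epsilon:=\sup_{x\ge x_0}\int_x^{x+1}|\mathsf B|$ is small enough. Then the solutions of $y'=(\mathsf A+\mathsf B)y$ that are $O(e^{\gamma x})$ form a $d$-dimensional space. Their values at $x_0$ form a graph of norm $O(\epsilon)$ over the corresponding spectral subspace of $\mathsf A$. These solutions are given by a convergent Neumann series, since the unperturbed Green function is $O(e^{\gamma(x-x')-c|x-x'|})$. Hence the graph is holomorphic in $\mathsf A$ and continuous in $\mathsf B$ for the norm defining $\epsilon$.

We apply this to $y=(\psi,\psi')$ with $x_0$ large. The eigenvalues of $\mathsf A$ are $\pm ik_l$. For $z\in\Omega_j$ we can choose $-\im k_j<\gamma<-\im k_{j-1}$, where the upper bound is read as $0$ if $j=1$. The resulting space does not depend on $\gamma$, because its dimension does not. Its Cauchy data at $x=0$ form a holomorphic family $\mathcal F_j$ on $\Omega_j$. These families are nested, and for nonreal $z$ they lie in the graph of $m(z)$. Proposition~\ref{proposition3.1} gives (F1), and the continuity in $\mathsf B$ gives the convergence of the frames.

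To prove (F2), take $z=-\kappa^2$ and $y(s):=e^{\kappa^2s}\psi(\kappa s)$. Then $y'=(-\Lambda/2+\mathsf B)y$ with $\mathsf B(s)=\kappa\eta(\kappa s)+O(\kappa^{-2})$. By Proposition~\ref{proposition2.1}, with $x_0=0$ we have $\epsilon\le\kappa^{1/2}\|\eta\|+O(\kappa^{-2})\to0$. For $j\ge2$ choose $\gamma=-(\lambda_{j-1}+\lambda_j)/4$. In the variable $x$ this is the decay rate $\kappa-\gamma/\kappa$, which lies between $\kappa_{j-1}$ and $\kappa_j$ for large $\kappa$. Thus $N_j(-\kappa^2)$ is a graph of norm $O(\epsilon)$ over $\mathcal E_j$.
\end{proof}

The boundary values of the flags $N_{j,\alpha}$ are not known to converge. In the next proof, any resulting loss is compensated by the area that escapes to the real axis.

\begin{theorem}\label{theorem5.2}
If $V\in L^2$, then its Dirichlet spectral measure satisfies $\cS(\rho)\le\|V\|^2$.
\end{theorem}

\begin{proof}
Theorem~\ref{theorem4.2}(a) gives $\cS(\rho_\alpha)=\|V_\alpha\|^2\le\|V\|^2$. The subharmonic functions $\log\det(F_\alpha^\dagger F_\alpha)$ of Proposition~\ref{proposition3.1} are locally bounded above and converge off the real axis. Hence they converge in $L^1_{\rm loc}$, and $\mu_{j,\alpha}\to\mu_j$ vaguely in $\Omega_j$. In particular $\int h_j\,d\mu_j<\infty$, so the limits $N_j^\pm$ exist.

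For $j\ge2$ we have $h_j\ge c|\im z|(1+|z|)^{-1/2}$. Passing to a subsequence, we may therefore assume that $|\im z|\,\sigma_{j,\alpha}$ converges vaguely on each closed half plane and that $\tau_\alpha\to\tau_\infty$ vaguely. Let $\xi_j^\pm$ be the restrictions of the first two limits to $\R$. Put $\xi_j:=\xi_j^++\xi_j^-$, and let $\xi_{r+1}$ and $\sigma_{r+1}$ be zero. The measure $\xi_j$ vanishes on $(-\infty,\lambda_j)$, because the $\sigma_{j,\alpha}$ have locally bounded mass in $\Omega_j$. The function $h_j/|\im z|$ extends continuously to $(\lambda_j,\infty)$ with the value $8\omega_{j-1}$. Hence
\begin{equation}\label{5.1}
4\tau_\infty(\R)+8\sum_{j=1}^{r-1}\int_{(\lambda_{j+1},\infty)}\omega_j\,d\xi_{j+1}+\sum_{j=1}^r\int h_j\,d\mu_j\le\|V\|^2 .
\end{equation}
With a prime denoting the density of the absolutely continuous part, it remains to prove that
\begin{equation}\label{5.2}
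d\tau\le d\tau_\infty+2\sum_j\omega_j\,\xi_{j+1}'\,dE .
\end{equation}

Fix $\delta>0$. For $z\in\C^+$, let $\ell_j(z)$ be $\log q_j$ computed from $w:=\im m(z)+\delta I$ and $N_{j+1}(z)$. If $\mathsf R$ is as in \eqref{3.2}, with kernel $N_{j+1}$, then
\[
\ell_j=\log\det(\mathsf R\mathsf R^\dagger)-\log\det(\mathsf Rw^{-1}\mathsf R^\dagger).
\]
We claim that $\log\det(\mathsf Rw^{-1}\mathsf R^\dagger)$ is subharmonic. The function
\[
\tr(\mathsf Rw^{-1}\mathsf R^\dagger)=\sup_U\,\big[2\re\tr(\mathsf RU)-\tr(U^\dagger wU)\big]
\]
is subharmonic, since $w$ is harmonic. Multiplying $\mathsf R$ on the left by an invertible holomorphic matrix changes the logarithm of the determinant by a harmonic function. In this way we can arrange that $\mathsf Rw^{-1}\mathsf R^\dagger=I+O(|z-z_0|^2)$ at a given point $z_0$. The Laplacians of the trace and of the logarithm of the determinant then agree at $z_0$, which proves the claim.

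Let $\mathcal G$ and $\mathcal P$ denote the Green potential and the Poisson integral in $\C^+$. By the claim and \eqref{3.2}, the function $\ell_{j,\alpha}+2\mathcal G\sigma_{j+1,\alpha}$ is superharmonic. It is bounded below, so
\begin{equation}\label{5.3}
\ell_{j,\alpha}+2\mathcal G\sigma_{j+1,\alpha}\ge\mathcal P\ell_{j,\alpha}^+ .
\end{equation}
The boundary values satisfy $|\ell_{j,\alpha}^+|\le C_\delta\log(2+\tr W^+_\alpha)$. Since $\im m_\alpha(i)$ is bounded, they are bounded in $L^2(dE/(1+E^2))$. Let $\bar\ell_j^+$ be their weak limit along a further subsequence.

In $\C^+$ the densities of $\sigma_{j+1,\alpha}$ converge locally uniformly. As a function of $\zeta$, the Green function with a fixed pole is $o(h_{j+1})$ at infinity, and its quotient by $\im\zeta$ extends to $\R$ as $2\pi$ times the Poisson kernel. Thus \eqref{5.3} gives in the limit
\[
\ell_j+2\mathcal G\sigma_{j+1}+4\pi\mathcal P\xi_{j+1}^+\ge\mathcal P\bar\ell_j^+ .
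\]
Taking vertical limits, we get $\bar\ell_j^+\le\ell_j^++4\pi(\xi_{j+1}^+)'$ almost everywhere. The lower half plane is treated in the same way, with $-\im m$ in place of $\im m$.

We have $\log q_{j,\alpha}^\pm\le\ell_{j,\alpha}^\pm$, and $\rho_\alpha\to\rho$ vaguely. Hence \eqref{3.5} yields
\begin{align*}
d\tau_\infty&\ge\tr d\rho-\frac1{2\pi}\sum_\pm\Big(c+\sum_j\omega_j\bar\ell_j^\pm\Big)dE\\
&\ge\tr d\rho-\frac1{2\pi}\sum_\pm\Big(c+\sum_j\omega_j\ell_j^\pm\Big)dE-2\sum_j\omega_j\,\xi_{j+1}'\,dE .
\end{align*}
As $\delta\downarrow0$, the functions $\ell_j^\pm$ decrease to $\log q_j^\pm$. This proves \eqref{5.2}, and \eqref{5.1} completes the proof.
\end{proof}

\section{The Gel'fand--Levitan system and the characterization}\label{section6}

In this section we construct the potential from a measure of finite entropy and prove the main theorem. A common translation of $\Lambda$ and $\rho$ does not change the entropy, so in the proofs we take $\lambda_r=0$.

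With $\rho_0$ as in Proposition~\ref{proposition3.2}, the Gel'fand--Levitan system is
\begin{equation}\label{6.1}
\mathcal A(x,y)+G(x,y)+\int_0^x\mathcal A(x,s)\,G(s,y)\,ds=0,\qquad 0\le y\le x,
\end{equation}
where
\[
G(x,y):=\Phi(x+y)-\Phi(x-y),\qquad \Phi(x):=\int\frac{1-\cos(x\sqrt E)}{2E}\,d(\rho-\rho_0).
\]
We use the following classical result \cite{GL,NJ,RB}. If $\rho\ge0$ and $\rho-\rho_0$ has compact support, then \eqref{6.1} has a unique solution, and this solution is smooth. Moreover, $2\,d\mathcal A(x,x)/dx$ is selfadjoint, and Parseval's equality with the measure $\rho$ holds for the Dirichlet regular solution of \eqref{2.1} with $\Lambda+V=2\,d\mathcal A(x,x)/dx$.

\begin{proposition}\label{proposition6.1}
If $P=0$ and $\cS(\rho)<\infty$, then $\rho$ is the spectral measure of a semibounded potential.
\end{proposition}

\begin{proof}
Let $\rho_\alpha$ equal $\rho$ on $(-\infty,\alpha]$ and $\rho_0$ on $(\alpha,\infty)$. In the notation of Proposition~\ref{proposition3.2}, the derivative $\Phi'$ is the sum of a continuous function and the $L^2$ function $\int_1^\infty f(k^2)\sin kx\,dk$. The same decomposition shows that $\Phi_\alpha\to\Phi$ in $H^1_{\rm loc}(\R)$.

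Fix $t>0$. For a nonzero $u\in L^2(0,t)$, put $\hat u(E):=\int_0^tE^{-1/2}\sin(x\sqrt E)\,u(x)\,dx$. Since $\rho'>0$ almost everywhere on $(0,\infty)$, we have
\[
\langle u,(I+G)u\rangle=\int\hat u^\dagger d\rho\,\hat u>0 .
\]
The operator $G$ is compact, and $G_\alpha\to G$ in norm. Hence, for large $\alpha$, the inverses of $I+G_\alpha$ on $L^2(0,x)$ are bounded uniformly in $\alpha$ and in $x\le t$.

From \eqref{6.1} it follows that $\mathcal A_\alpha$ is uniformly bounded. From the $x$-derivative of \eqref{6.1} it follows that $\partial_x\mathcal A_\alpha(x,\cdot)$ is uniformly bounded in $L^2(0,x)$. Differentiating \eqref{6.1} along $y=x$, we then see that $\Lambda+V_\alpha(x)+4\Phi_\alpha'(2x)$ is uniformly bounded on $[0,t]$. Thus a subsequence of $V_\alpha$ converges weakly in every $L^2(0,t)$ to some $V$.

By Parseval's equality, the operators for $V_\alpha$ have a common lower bound on $C_0^\infty(0,\infty)$. This bound passes to the limit, so $V$ is semibounded. By Proposition~\ref{proposition2.1}(b), its spectral measure is $\lim\rho_\alpha=\rho$.
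\end{proof}

The next theorem is our main result for finitely many channels.

\begin{theorem}\label{theorem6.2}
Fix $\Lambda$ and an orthogonal projection $P$. Let $\rho$ be a nonnegative matrix measure, finite on bounded sets, whose support is bounded below. We have the following:
\begin{enumerate}
\item[\rm(a)] The measure $\rho$ is the spectral measure of \eqref{2.1} and \eqref{2.2} for some $V\in L^2$ and some $L$ if and only if $\cS(\rho)<\infty$. The pair $(V,L)$ is then unique.
\item[\rm(b)] In that case
\begin{equation}\label{6.2}
\cS(\rho)=\int_0^\infty\tr V^2\,dx+\frac43\tr L^3+4\tr[(\lambda_r-\Lambda)L]+8\int(\lambda_r-E)_+\tr(P\,d\rho).
\end{equation}
In particular, $\cS(\rho)=\|V\|^2$ in the Dirichlet case, which is \eqref{1.1}.
\end{enumerate}
\end{theorem}

\begin{proof}
First let $P=0$. If $\cS(\rho)<\infty$, then Proposition~\ref{proposition6.1} provides a semibounded potential. For any semibounded potential, Theorem~\ref{theorem4.2}(a) and $\cS(\rho^t)\ge0$ give $\|V\|^2\le\cS(\rho)$. Theorem~\ref{theorem5.2} gives the reverse inequality. This proves the equivalence and \eqref{6.2} in the Dirichlet case.

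Now let $P$ be arbitrary. If $V\in L^2$, then \eqref{6.2} follows from the Dirichlet case, Proposition~\ref{proposition2.1}(a), and Theorem~\ref{theorem4.2}(b).

Conversely, suppose $\cS(\rho)<\infty$. We use the block indices from the proof of Theorem~\ref{theorem4.2}(b). Let $M_{11}:=i\sqrt z+\int(E-z)^{-1}d(\rho-\rho_0)_{11}$, and let the other three blocks of $M$ be the Cauchy transforms of the corresponding blocks of $\rho$. For $d\theta:=d\vartheta+f\,dE$ from Proposition~\ref{proposition3.2}, the Cauchy--Schwarz inequality applied to the tails of $f$ gives
\[
\int_1^\infty\frac{d|\theta|}{E+\kappa^2}=o(\kappa^{-1/2}),\qquad \int_1^\infty\frac{d|\theta|}{\sqrt E\,(E+\kappa^2)}=o(\kappa^{-3/2}).
\]
Thus $M$ is a well-defined Herglotz function with measure $\rho$. For the block $M_{22}$ we also use the identity $\kappa^2/[E(E+\kappa^2)]=1/E-1/(E+\kappa^2)$. We find that, at $z=-\kappa^2$,
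\begin{equation}\label{6.3}
M_{11}=-\kappa+o(\kappa^{-1/2}),\qquad M_{12}=o(\kappa^{-3/2}),\qquad M_{22}=\kappa^{-1}-L\kappa^{-2}+o(\kappa^{-5/2})
\end{equation}
for a selfadjoint matrix $L$ on the range of $P$.

The block $M_{22}$ is invertible for nonreal $z$ and for $z$ below the support of $\rho$. Solving \eqref{2.4} with this $L$ therefore gives a Herglotz function $m$ with
\[
m_{22}=L-M_{22}^{-1},\qquad m_{12}=M_{12}M_{22}^{-1},\qquad m_{11}=M_{11}-M_{12}M_{22}^{-1}M_{21}.
\]
By \eqref{6.3}, we have $m(-\kappa^2)=-\kappa+o(\kappa^{-1/2})$. By Theorem~\ref{theorem4.2}(b), the measure of $m$ has finite entropy, so it is the Dirichlet spectral measure of some $V\in L^2$. The Dirichlet Weyl matrix of $V$ has the same measure and the same asymptotics as $m$, and hence it equals $m$ by \eqref{2.3}. Thus $\rho$ is the spectral measure of $(V,L)$.

Finally, the Weyl matrix of any pair $(V,L)$ with $V\in L^2$ satisfies \eqref{6.3}. Hence $\rho$ determines $M$, $L$, and $m$. The matrix Borg--Marchenko theorem \cite{GS} states that $m$ determines $V$.
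\end{proof}

\begin{remark}\label{remark6.3}
By \eqref{3.7} and Proposition~\ref{proposition3.2}, the multiplicity of the absolutely continuous spectrum equals the number of open channels at almost every energy. Since every term of \eqref{1.1} is nonnegative, each is bounded by $\|V\|^2$. For $r=1$ the bound on the third term is the Lieb--Thirring inequality with the constant $3/16$ of \cite{LW}. The boundary term $\tr L^3$ in \eqref{6.2} also appears in the half-line inequality of \cite{ELU}.
\end{remark}

\begin{remark}\label{remark6.4}
Every nested holomorphic family satisfying (F2) and $\int h_j\,d\sigma_j<\infty$ is the flag of an $L^2$ potential with the Dirichlet condition. To see this, let $\rho$ be absolutely continuous, with $\pi\rho'$ acting as $a_j$ on $N_j^+\ominus N_{j+1}^+$. Then (F1) holds, $\beta_j=0$, and $D^+=0$. If exactly $s$ thresholds lie below $E$, then $q_s^-=q_s^+$, and the first $s$ pivots have their eigenvalues in $[a_s,a_1]$. Hence $D^-\le n(a_1-a_s)\log(a_1/a_s)$, which is integrable.
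\end{remark}

\section{The transformations to remove or add infinitely many bound states}\label{section7}

In this section we describe all changes of the point spectrum that keep the potential in $L^2$ and keep the continuous part of the spectral measure fixed.

Let $\rho$ be the spectral measure of \eqref{2.1} and \eqref{2.2} with $V\in L^2$. Let $N_j$ be its flag, and let $\rho_{\rm c}$ be $\rho$ with all point masses removed. Take any finite or countable family of distinct real energies $E_\alpha$ and nonzero normalization matrices $C_\alpha\ge0$. We define the depth of the bound state at $E_\alpha$ as
\[
d_\alpha:=\max\big\{\lambda_j-E_\alpha:\ \lambda_j>E_\alpha,\ \ C_\alpha\Gamma(E_\alpha)N_j(E_\alpha)\ne\{0\}\big\},
\]
with $d_\alpha:=0$ if the set is empty.

\begin{theorem}\label{theorem7.1}
Let $\tilde\rho:=\rho_{\rm c}+\sum_\alpha C_\alpha^2\,\delta_{E_\alpha}$. We have the following:
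\begin{enumerate}
\item[\rm(a)] The measure $\tilde\rho$ is the spectral measure of some $\tilde V\in L^2$, for a boundary condition with the same $P$, if and only if
\begin{equation}\label{7.1}
\sum_\alpha\tr\big[(I+|E_\alpha|P)\,C_\alpha^2\big]<\infty\qquad\text{and}\qquad\sum_\alpha d_\alpha^{3/2}<\infty .
\end{equation}
In particular, removing all bound states yields a potential $V_{\rm c}\in L^2$.
\item[\rm(b)] If \eqref{7.1} holds and $P=0$, then
\[
\|\tilde V\|^2=\|V_{\rm c}\|^2+\sum_\alpha\Big(4\tr C_\alpha^2+\sum_{\lambda_j>E_\alpha}h_j(E_\alpha)\dim\big[C_\alpha N_j(E_\alpha)\big]\Big).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The density is unchanged. By \eqref{3.7}, the only flag that can give $\tilde\rho$ a finite entropy is therefore $N_j$, and then $D^\pm$ and $\sigma_j$ are unchanged as well. The first condition in \eqref{7.1} says that $\tilde\rho$ is finite on bounded sets and that the singular term in \eqref{3.6} is finite.

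The contribution of $E_\alpha$ to $\sum_j\int h_j\,d\tilde\beta_j$ is $\sum h_j(E_\alpha)\dim[C_\alpha\Gamma N_j]$, summed over $\lambda_j>E_\alpha$. These dimensions do not increase with $j$. By \eqref{3.3}, the sum of $h_j(E)$ over $E<\lambda_j\le\lambda_l$ equals $\frac{16}3(\lambda_l-E)^{3/2}$. Hence the contribution lies between $\frac{16}3d_\alpha^{3/2}$ and $\frac{16}3n\,d_\alpha^{3/2}$. If these contributions are summable, then (F1) holds for $\tilde\rho$, because $h_j$ is positive and continuous on $(-\infty,\lambda_j)$. Both assertions now follow from Theorem~\ref{theorem6.2}.
\end{proof}

The following example shows that, with thresholds, the directions of the normalization matrices matter as well as their sizes.

\begin{example}\label{example7.2}
Let $\Lambda=\operatorname{diag}(0,1)$, $V=0$, and $P=0$. Add one bound state at $E<0$ with $C^2=c\,uu^\dagger$, where $c>0$ and $u=(u_1,u_2)$ is a unit vector. Then
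\[
\|\tilde V\|^2=\begin{cases}4c+\frac{16}3|E|^{3/2},&u_2=0,\\[2pt] 4c+\frac{16}3(1+|E|)^{3/2},&u_2\ne0.\end{cases}
\]
Now add bound states at $E_\alpha=-2^{-\alpha}$ with $C_\alpha^2=2^{-\alpha}u_\alpha u_\alpha^\dagger$ for $\alpha\ge1$. The resulting measure belongs to an $L^2$ potential if and only if the second component of $u_\alpha$ is exactly zero for all large $\alpha$. No rate of convergence of that component to zero is sufficient.
\end{example}

\section{The elimination of channels and the case of infinitely many thresholds}\label{section8}

In this section we use the Dirichlet condition. We first show that the spectral data of the lowest channels are reproduced exactly by a local, energy-independent potential acting in those channels alone. We write $\Pi^{(s)}:=\Pi_1+\dots+\Pi_s$, and we denote its range by $\mathcal H_s$.

\begin{theorem}\label{theorem8.1}
Let $\rho$ be the spectral measure of $V\in L^2$, and let $1\le s<r$. Then the compression of $\rho$ to $\mathcal H_s$ is the spectral measure of a potential $\hat V$ on $\mathcal H_s$, with thresholds $\lambda_1,\dots,\lambda_s$, such that $\|\hat V\|\le\|V\|$.
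\end{theorem}

\begin{proof}
By induction we may take $s=r-1$. By truncation, weak compactness in $L^2$, and Proposition~\ref{proposition2.1}(b), we may assume that $V$ is supported in some $[0,t]$. A hat marks the compressed quantities. By Theorem~\ref{theorem6.2}, it suffices to prove that $\cS(\hat\rho)\le\cS(\rho)$.

By (F2), we have $N_j+\mathcal H_s=\C^n$ off a discrete subset of $\Omega_j$. The subspaces $\hat N_j:=N_j\cap\mathcal H_s$ extend holomorphically across that set. They form a flag for $\hat\rho$, with $\hat N_r=\{0\}$ and $\hat\beta_j\le\beta_j$. For $2\le j\le r$ and $\mathsf R$ as in \eqref{3.2}, put
\[
v_j:=\frac12\log\frac{\det(\mathsf R\,\Pi^{(s)}\mathsf R^\dagger)}{\det(\mathsf R\mathsf R^\dagger)}\le0 .
\]
Then $e^{v_j}$ is the modulus of the determinant of the natural map $\mathcal H_s/\hat N_j\to\C^n/N_j$. By \eqref{3.2} we have $\Delta v_j\ge2\pi(\hat\sigma_j-\sigma_j)$, with $\hat\sigma_r:=0$.

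Proposition~\ref{proposition2.1} gives $e^{\kappa t}\psi(-\kappa^2,t)=I+O(1/\kappa)$. Hence $N_j(-\kappa^2)=\psi(-\kappa^2,t)^{-1}\mathcal E_j$ lies within $O(1/\kappa)$ of $\mathcal E_j$. As a function of the subspace, $v_j$ is smooth near $\mathcal E_j$ and attains its maximum $0$ there. Thus $v_j(-\kappa^2)=O(\kappa^{-2})$.

Subtracting the Green potential of $\sigma_j$ from $v_j$ gives a nonpositive subharmonic function in $\Omega_\lambda$. By the Riesz decomposition, \eqref{4.4} and \eqref{4.7} therefore hold with the sign $\le$ and with $\sigma_j,\hat\sigma_j$ in place of $\mu_j,\tilde\mu_j$. We multiply the second of these inequalities by $4\kappa^2$, average over $[R,2R]$, and let $R\to\infty$. The left-hand side tends to zero, and we obtain
\begin{equation}\label{8.1}
\int h_j\,d\hat\sigma_j+\frac4\pi\int\omega_{j-1}\,|v_j^++v_j^-|\,dE\le\int h_j\,d\sigma_j .
\end{equation}

The form induced on $\mathcal H_s/\hat N_{j+1}$ is an infimum over a smaller set than the form induced on $\C^n/N_{j+1}$. Hence $\log\hat q_j^\pm\ge\log q_j^\pm+2v_{j+1}^\pm$ for $j<r$. For $E>\lambda_r$, let $W_r$ be the compression of $W$ to $\mathcal E_r$. Then $\tr W=\tr\hat W+\tr W_r$ and $\det W\le\det\hat W\,\det W_r$. We also have $\hat\omega_{r-1}=\omega_{r-1}+a_r$ and $\tr\Psi(W_r/a_r)\ge0$. For $E<\lambda_r$ we only need $\tr\hat W\le\tr W$. In both cases \eqref{3.5} gives
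\[
\hat D^\pm\le D^\pm+2\sum_{j=2}^r\omega_{j-1}|v_j^\pm| .
\]
Together with \eqref{8.1}, $\hat\beta_j\le\beta_j$, and $\tr\hat\rho_{\rm s}\le\tr\rho_{\rm s}$, this proves that $\cS(\hat\rho)\le\cS(\rho)$.
\end{proof}

Now let $\Lambda$ be a selfadjoint operator on a Hilbert space $\mathcal H$, whose spectrum consists of eigenvalues $\lambda_1<\lambda_2<\cdots$ of finite multiplicity with $\lambda_j\to\infty$. Let $V(x)$ be selfadjoint and Hilbert--Schmidt, with $\|V\|^2=\int_0^\infty\tr V^2dx<\infty$. Let $\mathcal Q$ be the space of all $u\in H^1((0,\infty);\mathcal H)$ with $|\Lambda|^{1/2}u\in L^2$. We have
\begin{equation}\label{8.2}
\Big|\int_0^\infty\langle u,Vu\rangle\,dx\Big|\le\|V\|\,\|u\|_\infty\|u\|_2,\qquad \|u\|_\infty^2\le2\|u'\|_2\|u\|_2 .
\end{equation}
Hence the Dirichlet operator is defined by its quadratic form, and it has a lower bound that depends only on $\lambda_1$ and $\|V\|$.

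For $z$ outside its spectrum and $v\in\mathcal H_s$, equation \eqref{2.1} has a unique weak solution $u\in\mathcal Q$ with $u(0)=v$. The formula $m^{(s)}(z)v:=(\Pi^{(s)}u)'(0)$ defines a Herglotz function on $\mathcal H_s$, with measure $\rho^{(s)}$. The family $(\rho^{(s)})_{s\ge1}$ is consistent, in the sense that each member is the compression of the next one. It lists all matrix elements of the operator-valued spectral measure, and we call it the spectral measure of $V$. The next theorem characterizes these families.

\begin{theorem}\label{theorem8.2}
A consistent family $(\rho^{(s)})$ of measures as in Theorem~\ref{theorem6.2} is the spectral measure of a Hilbert--Schmidt valued potential with $\|V\|<\infty$ if and only if $\sup_s\cS(\rho^{(s)})<\infty$. In that case $\cS(\rho^{(s)})$ is nondecreasing in $s$, and its limit is the minimum of $\|V\|^2$ over all potentials having that spectral measure.
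\end{theorem}

\begin{proof}
We first show that if $V_\alpha\to V$ weakly in the Hilbert space of such potentials, then $\rho_\alpha^{(s)}\to\rho^{(s)}$ vaguely. Fix $v\in\mathcal H_s$ and take $z=-\kappa^2$ with $\kappa$ large. By \eqref{8.2} the forms are uniformly coercive, so the solutions $u_\alpha$ are bounded in $\mathcal Q$. Again by \eqref{8.2}, we have $\|(I-\Pi^{(l)})u_\alpha\|_\infty^2\le C\lambda_{l+1}^{-1/2}$ for large $l$. By the Arzel\`a--Ascoli theorem, every subsequence of $u_\alpha$ thus has a further subsequence converging locally uniformly to some $u\in\mathcal Q$.

Along that subsequence, $V_\alpha u_\alpha\to Vu$ weakly in $L^2_{\rm loc}$. Hence $u$ is the solution for $V$. The functions $\Pi^{(s)}u_\alpha$ are bounded in $H^2(0,1)$, so their derivatives at $0$ converge. Thus $m_\alpha^{(s)}\to m^{(s)}$ on a half line below all the spectra, which implies the vague convergence of the measures.

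Suppose now that the family belongs to $V$. The potentials $V_\alpha:=\Pi^{(\alpha)}V\Pi^{(\alpha)}$ converge to $V$, and for $V_\alpha$ the channels outside $\mathcal H_\alpha$ decouple. For $\alpha>s$, Theorem~\ref{theorem8.1} shows that $\rho_\alpha^{(s)}$ is the spectral measure of a potential on $\mathcal H_s$ of norm at most $\|V\|$. By Proposition~\ref{proposition2.1}(b), a weak limit of these potentials has the spectral measure $\rho^{(s)}$. Hence $\cS(\rho^{(s)})\le\|V\|^2$ for every $s$.

Conversely, suppose the entropies are bounded. By Theorem~\ref{theorem6.2}, each $\rho^{(\alpha)}$ belongs to a potential $V_\alpha$ on $\mathcal H_\alpha$ with $\|V_\alpha\|^2=\cS(\rho^{(\alpha)})$. These norms are nondecreasing by Theorem~\ref{theorem8.1}. Extend $V_\alpha$ by zero to $\mathcal H$, and let $V$ be a weak limit point. By consistency, the $s$th measure of $V_\alpha$ is $\rho^{(s)}$ whenever $\alpha\ge s$. Therefore $V$ has the given spectral measure, and $\|V\|^2\le\sup_s\cS(\rho^{(s)})$. Together with the inequality of the preceding paragraph, this completes the proof.
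\end{proof}

\end{document}
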